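\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{problem}[Thm]{Problem}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}

\newcommand{\Pthree}{\mathfrak P_3}
\newcommand{\LL}{\mathfrak L}
\newcommand{\HH}{\mathfrak H}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}
\newcommand{\cK}{\mathcal K}
\newcommand{\GG}{\mathbf G}
\newcommand{\bN}{\mathbf N}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\bF}{\mathbf F}
\newcommand{\bX}{\mathbf X}
\newcommand{\one}{\mathbf 1}
\newcommand{\leqm}{\preceq_{\mathrm m}}
\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\pr}{pr}
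\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\prof}{prof}

\title{Symmetric but not totally symmetric:\\ clones over a three-element set up to minor-equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Pthree$ be the poset of clones over a three-element set, ordered by the existence of minor homomorphisms. We completely describe the part of $\Pthree$ formed by the clones that have symmetric operations of all arities, but do not have totally symmetric operations of all arities. This part comprises all three-element constraint satisfaction problems that are solved by linear programming and not by arc consistency. Its elements are classified by three classes of finite graphs and one bit, subject to six explicit conditions, and the order is reverse inclusion. We deduce that the ideal lattice of the homomorphism order of finite graphs is an interval of $\Pthree$, and that the first-order theory of $\Pthree$ is equivalent to true second-order arithmetic.
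\end{abstract}

\section{Introduction}
The clones over a two-element set were listed by Post~\cite{Post} in 1941. Over three elements there are continuum many~\cite{JM}, and only parts of their lattice have been described. One uncountable part that is fully understood consists of the clones of self-dual operations~\cite{Zhuk}.

Barto, Opr\v{s}al and Pinsker~\cite{BOP} proposed a coarser comparison: $\cC\leqm\cD$ if there is a \emph{minor homomorphism} from $\cC$ to $\cD$. The class $\overline{\cC}$ of all clones minor-equivalent to $\cC$ still determines the complexity of the associated constraint satisfaction problems. The poset of these classes is known for two elements~\cite{BV}. For three elements it is denoted by $\Pthree$. Vucaj and Zhuk~\cite{VZ} proved that its submaximal elements are the classes of
\begin{align*}
\cC_2&=\Pol(\{0,1\};\{(0,1),(1,0)\}),\\
\cC_3&=\Pol(\{0,1,2\};\{(0,1),(1,2),(2,0)\}),\\
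\mathcal B_2&=\Pol(\{0,1\};\{0\},\{1\},\{(0,1),(1,0),(1,1)\}).
\end{align*}
Meyer and Starke~\cite{MS} later found the submaximal classes among clones over all finite sets. Within $\Pthree$, the elements below $\overline{\cC_3}$ are described in~\cite{BVZ}, and the classes with a Mal'cev operation in~\cite{FKRV}. Both parts are countable. Vucaj and Zhuk asked for the elements below $\overline{\mathcal B_2}$, which they regarded as the hardest step towards a description of $\Pthree$.

Consider the elements of $\Pthree$ that lie below neither $\overline{\cC_2}$ nor $\overline{\cC_3}$. Some have totally symmetric operations of all arities. We denote the set of the remaining ones by $\LL$. By~\cite{VZ}, all of $\LL$ lies below $\overline{\mathcal B_2}$. As we shall see, $\LL$ consists exactly of the classes with symmetric, but not with totally symmetric, operations of all arities. For polymorphism clones of finite structures, the first property says that the basic linear programming relaxation solves the constraint satisfaction problem~\cite{KOTYZ}. The second says that arc consistency solves it~\cite{FV,DP}.

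The first example separating the two properties is due to Kun; see~\cite{CK}. Brady~\cite{Brady} described the invariant relations of the operation $\sgn(x+y)$ on $\{-1,0,1\}$ in terms of odd cycles. Brady and Mui~\cite{BM} determined the minimal clones with symmetric operations on small sets. These results are the closest to ours. Our basic relations generalise Brady's odd cycle relations, and Theorem~\ref{thm:basis} extends his description from one clone to a whole interval of clones.

\subsection*{Contributions}
We give a complete description of $\LL$ (Theorem~\ref{thm:main}). To each of its elements we assign a \emph{profile}, which consists of three classes of graphs and one bit. We determine which profiles occur, and we prove that $\leqm$ is reverse inclusion of profiles. This solves the problem of Vucaj and Zhuk outside the classes below $\overline{\cC_2}$ and the classes with totally symmetric operations of all arities, which we do not treat.

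The description shows what any account of the whole of $\Pthree$ must contain. The ideals of the homomorphism order of finite graphs form an interval of $\Pthree$, in which the graphs themselves correspond to the finitely generated clones (Theorem~\ref{thm:interval}). This interval is uncountable, contrary to a conjecture in~\cite{BVZ}. Knowing it exactly lets us prove that the first-order theory of $\Pthree$ is as complex as true second-order arithmetic (Theorem~\ref{thm:theory}).

\section{Preliminaries}
This section fixes notation and collects the results that we take from the literature.

\subsection{Clones and minor homomorphisms}
A \emph{clone} is a set of operations that contains the projections and is closed under composition. A $k$-ary operation $f$ \emph{violates} a relation $R$ \emph{on the rows} $r_1,\dots,r_n$ if the $n\times k$ matrix with these rows has its columns in $R$, while $(f(r_1),\dots,f(r_n))\notin R$. If there are no such rows, then $f$ \emph{preserves} $R$. We use $\Pol$ and $\Inv$ as usual. For a clone $\cC$ over a finite set, $\Inv(\cC)$ is closed under primitive positive (pp) definitions, and $\cC=\Pol(\Inv(\cC))$~\cite{BKKR,Geiger}. If $\cC$ is idempotent, these definitions may use constants. We write $\pr_W R$ for the projection of $R$ to a set $W$ of coordinates. A relation is \emph{subdirect} if all its unary projections are full.

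A \emph{minor} of $f$ is an operation $f_\sigma(x_1,\dots,x_m)=f(x_{\sigma(1)},\dots,x_{\sigma(k)})$. A \emph{minor homomorphism} is an arity-preserving map $\xi\colon\cC\to\cD$ with $\xi(f_\sigma)=\xi(f)_\sigma$ for all $f$ and $\sigma$. Two clones are \emph{minor-equivalent} if there are such maps in both directions.

An operation is \emph{cyclic} if it is invariant under cyclic shifts of its arguments, and \emph{symmetric} if it is invariant under all their permutations. It is \emph{totally symmetric} if its value depends only on the set of its arguments. A clone has \emph{width~$1$} if it has totally symmetric operations of all arities. Minor homomorphisms preserve these properties, so $\LL$ is a convex subset of $\Pthree$.

\subsection{Auxiliary theorems}

\begin{Thm}[\cite{BOP}]\label{thm:core}
Every clone over a three-element set is minor-equivalent to an idempotent clone over a set with at most three elements.
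\end{Thm}

\begin{Thm}[\cite{VZ}]\label{thm:VZ}
For $p\in\{2,3\}$, a clone $\cC$ over a finite set has a cyclic operation of arity $p$ if and only if $\cC\not\leqm\cC_p$. An idempotent clone over a three-element set that has a Mal'cev operation and cyclic operations of arities $2$ and $3$ has width~$1$.
\end{Thm}

\subsection{Signs and basic relations}
From now on $A=\{-1,0,1\}$. Sums are taken in $\mathbb Z$, and tuples are treated coordinatewise. We write $x^+=\max(x,0)$ and $x^-=\min(x,0)$. The unit vectors are $e_i$, and $\one$ is the tuple of ones. Put
\[
s_n(x_1,\dots,x_n)=\sgn(x_1+\dots+x_n),\qquad s=s_2,\qquad x\rhd y=s(x,s(x,y)).
\]
Thus $x\rhd y$ equals $x$ if $x\neq0$, and $y$ otherwise. On $\{-1,1\}$, the operation $s(x,y)\rhd z$ is the majority operation.

Let $\cM$ be the clone of all idempotent operations on $A$ that preserve the relations $x+y=0$ and $x+y\geq0$. These are the idempotent monotone operations that are \emph{odd}, that is, $f(-x)=-f(x)$.

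\begin{Lem}\label{lem:binary}
Let $S\subseteq A^2$ be subdirect and preserved by $s$, with $(-1,-1)\notin S$. Then $S$ is the relation $x+y=0$ or the relation $x+y\geq0$.
\end{Lem}
\begin{proof}
If $S$ contained $(-1,0)$ or $(0,-1)$, then $\rhd$ would produce $(-1,-1)$. So $S$ contains $(-1,1)$ and $(1,-1)$, and hence $(0,0)$. From $(0,1)$ or $(1,0)$ we obtain $(1,1)$ using $\rhd$. From $(1,1)$ we obtain both of these tuples using $s$.
\end{proof}

Graphs are finite and undirected, and may have loops. A vertex is \emph{isolated} if it has neither a neighbour nor a loop. We write $H\to G$ if there is a homomorphism, and $\sqcup$ for disjoint union. Let $O$ be the graph with one vertex and a loop. Let $\GG$ be the class of nonempty graphs in which every component is either $O$, or loopless and not bipartite. For any graph $G$ put
\[
P_G=\{x\in A^{V(G)}\mid x_u+x_v\geq0\text{ for every edge }uv\}.
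\]
This relation is invariant under $\cM$. If $G$ has no isolated vertex, then every nonzero $x\in P_G$ has a positive entry.

\begin{Def}
The \emph{basic relations} are the following, where $G\in\GG$:
\begin{align*}
N_G&=\{x\in P_G\mid x\neq0\},\\
Q_G&=\{(x,y)\in P_G\times A\mid x=0\Rightarrow y=1\},\\
F_G&=\{(x,y)\in P_G\times\{0,1\}\mid x=0\Rightarrow y=0\},\\
E&=\{(x,y,z)\in\{0,1\}\times A^2\mid x=0\Rightarrow y=z\}.
\end{align*}
\end{Def}

\begin{Lem}\label{lem:pointed}
If $G\in\GG$ and some tuples in $P_G$ sum to $0$, then they are all $0$. Consequently every $s_n$ preserves every basic relation.
\end{Lem}
\begin{proof}
Each of the tuples satisfies $x_u=-x_v$ on all edges, and each component contains a loop or an odd cycle.
\end{proof}

For the complete graph $K_n$ with $n\geq3$, the relation $N_{K_n}$ consists of the nonzero tuples in $\{0,1\}^n$ and the tuples $d_i=\one-2e_i$.

\section{A description of $\LL$}
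We first choose convenient representatives for the elements of $\LL$. We then show that, up to minor-equivalence, they are determined by basic relations. Finally we find all dependencies between these relations.

\subsection{Sign clones}
A \emph{sign clone} is a clone $\cC$ with $s\in\cC\subseteq\cM$ that preserves $N_{K_n}$ for some $n\geq3$. A sign clone does not have width~$1$. Indeed, an odd totally symmetric operation sends every tuple with set of entries $\{-1,1\}$ to $0$, so it maps $d_1,\dots,d_n$ to $0\notin N_{K_n}$.

\begin{Prop}\label{prop:sign}
Let $\cC$ be an idempotent clone over a three-element set with $\overline{\cC}\in\LL$. After renaming the elements, $\cC$ is a sign clone.
\end{Prop}
\begin{proof}
By Theorem~\ref{thm:VZ}, $\cC$ has a commutative binary operation $b$ and a ternary cyclic operation, but no Mal'cev operation. It has no semilattice operation either. We go through the possibilities for $b$, as in~\cite{BM}. Put
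\[
b'(x,y)=b\bigl(b(x,b(x,y)),\,b(y,b(x,y))\bigr),
\]
and let $m$ be the number of two-element subsets that are not closed under $b$.
\begin{itemize}
\item If $m=3$, then $b$ is $2x+2y$ on $\mathbb Z_3$, and $b(b(x,z),y)$ is a Mal'cev operation.
\item If $m=2$, then $b'$ takes one and the same value on all pairs of distinct elements. So it is a semilattice operation.
\item If $m=1$, name the elements so that $b(-1,1)=0$. Then $b$ is a semilattice operation, or $b'\in\{\min,\max\}$, or $b=s$.
\item If $m=0$, then $b$ is a semilattice operation or the operation on $\mathbb Z_3$ with $b(a,a+1)=a+1$.
\end{itemize}
Only $s$ and the last operation remain. For both, the whole domain is the only nonempty set $B$ such that $b(x,y)\in B$ whenever $y\in B$.

We claim that \emph{for every element $a$, some subdirect relation in $\Inv(\cC)$ omits $(a,\dots,a)$}. Suppose that this fails for $a$. For a nonempty invariant subset $B$, let $\varphi(B)=a$ if $|B|=3$. Otherwise let $\varphi(B)$ be the absorbing element of the semilattice $(B;b)$. Let $R\in\Inv(\cC)$ be nonempty. Let $R'$ consist of those $x\in R$ with $x_i=\varphi(\pr_iR)$ whenever $\pr_iR$ is not full. Then $R'$ is nonempty and $b(R,R')\subseteq R'$, so $R'$ is subdirect on the remaining coordinates. Hence $(\varphi(\pr_iR))_i\in R$. Now take for $R$ the set of tables of the $k$-ary operations of $\cC$. We obtain an operation whose value is $\varphi$ of the subalgebra generated by its arguments. It is totally symmetric, and $k$ was arbitrary. This contradiction proves the claim.

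Suppose that $b(a,a+1)=a+1$. Let $S\in\Inv(\cC)$ be binary and subdirect, with fibres $S_a=\{c\mid(a,c)\in S\}$. Assume that $c,c+1\in S_a$, and choose $(a',c+2)\in S$. If $a'\neq a+1$, then applying $b$ with $(a,c+1)$ shows that $S_a$ is full. If $a'=a+1$, then applying $b$ with $(a,c)$ and then with $(a,c+1)$ shows that $S_{a+1}$ is full. Since $b(S_i,S_{i+1})\subseteq S_{i+1}$ for all $i$, all fibres are full. So $S$ is full or the graph of an automorphism of $b$. Such an automorphism is a translation, and the ternary cyclic operation forces it to be the identity. Therefore, if one coordinate of a subdirect invariant relation is fixed to $0$, every other coordinate either becomes $0$ or keeps a full projection. By induction the relation contains $(0,\dots,0)$, contrary to the claim.

Thus $b=s$. Let $R\in\Inv(\cC)$ be subdirect with $-\one\notin R$. Using $\rhd$ we find $w\in R$ without zero entries. The tuples of $R$ without zero entries are closed under majority. So there are $i,j$ such that none of them has $x_i=x_j=-1$. Passing from $x$ to $x\rhd w$ shows that the same holds for all $x\in R$. By Lemma~\ref{lem:binary}, $\pr_{\{i,j\}}R$ is $x+y=0$ or $x+y\geq0$. Symmetrically, $x+y=0$ or $x+y\leq0$ is invariant. In all cases $x+y=0$ is invariant.

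Now let $R\in\Inv(\cC)$ be subdirect with $0\notin R$, of least arity $n$. For each $i$ it contains $e_i$ or $-e_i$, and after changing signs it contains $e_i$. So it contains all nonzero tuples in $\{0,1\}^n$. It also contains $d_i=(\one-e_i)\rhd x$, where $x\in R$ has $x_i=-1$. We have $n\geq3$, since $s(d_1,d_2)\neq0$. As $\one\in R$ and $0\notin R$, we have $-\one\notin R$. By the previous paragraph some projection of $R$ is $x+y\geq0$. Hence $\cC\subseteq\cM$, and $\cC$ preserves $R\cap P_{K_n}=N_{K_n}$.
\end{proof}

\subsection{Balanced operations}
An operation $g\in\cM$ is \emph{balanced} if $g(x)=0$ implies $g(x^+)=-g(x^-)$. For $f\in\cM$ define
\[
\hat f(x)=f(x)\rhd s\bigl(f(x^+),f(x^-)\bigr).
\]

\begin{Lem}\label{lem:hat}
Let $f\in\cM$.
\begin{enumerate}[(a)]
\item The map $f\mapsto\hat f$ is a minor homomorphism $\cM\to\cM$. The operation $\hat f$ is balanced, and $\hat f(x)=f(x)$ whenever $x\geq0$, $x\leq0$, or $f(x)\neq0$.
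\item If $f$ preserves $E$, then $\hat f=f$. If in addition $f$ depends on all its variables, then $f(x)=1$ for every nonzero $x\geq0$.
\item Every basic relation preserved by $f$ is preserved by $\hat f$.
\end{enumerate}
\end{Lem}
\begin{proof}
Part (a) follows from the formula, as $s$ and $\rhd$ belong to $\cM$.

For (b), suppose that $f(e_i)=0$ and that $y,z$ differ only at $i$. The rows $e_i,y,z$ have their columns in $E$, so $f(y)=f(z)$. Thus $f$ does not depend on its $i$th variable. By monotonicity this proves the second statement. It follows that if $f(x)=0$, then on the essential variables $x$ is zero or takes both signs. Hence $\hat f=f$.

For (c), use (b) in the case of $E$. For the other relations use (a), and note that every zero of $\hat f$ is a zero of $f$.
\end{proof}

The next theorem is the central step. Its proof starts from an essential tuple, as in~\cite{Zhuk}.

\begin{Thm}\label{thm:basis}
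Let $\cC$ be a clone with $s\in\cC\subseteq\cM$. If a balanced operation $g$ preserves all basic relations in $\Inv(\cC)$, then $g\in\cC$.
\end{Thm}
\begin{proof}
We may assume that $g$ depends on all its variables. Suppose that $g$ violates some $R\in\Inv(\cC)$ on rows $r_1,\dots,r_n$, with $n$ least possible. Put $v=(g(r_1),\dots,g(r_n))$ and $[n]=\{1,\dots,n\}$. No row is zero, since otherwise we could fix that coordinate to $0$ and drop it.

By minimality, for each $i$ some $w^i\in R$ differs from $v$ only at $i$. All operations involved are odd, so we may change the signs of coordinates and assume $w^i\geq v$. Then $v\leq0$. No $x\in R$ satisfies $x\leq v$. Otherwise, let $w$ be the $\rhd$-product of those $w^i$ with $x_i\neq v_i$; then $s(x,w)=v$. We may therefore replace $R$ by its upward closure, which is invariant too. Thus
\begin{equation}\tag{$\ast$}\label{eq:star}
\text{$R$ is an up-set, $v\notin R$, and raising any one entry of $v$ to $1$ gives a tuple of $R$.}
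\end{equation}

Let $Z=\{i\mid v_i=0\}$. As $g$ is balanced, each $i\in Z$ is of one of two kinds. It is \emph{null} if $g(r_i^+)=g(r_i^-)=0$, and \emph{tied} if $g(r_i^+)=1$ and $g(r_i^-)=-1$. Put $r'_i=r_i^+$ in the first case and $r'_i=r_i$ in the second. Then $g(r'_i)=0$, and replacing $r_i$ by $r'_i$ keeps the columns in $R$.

For $W\subseteq Z$, define a graph $G_W$ on $W$. It has a loop at each null index. Two tied indices $i,j$ are adjacent if $x_i+x_j\geq0$ holds on $R$. The columns of $(r'_i)_{i\in W}$ lie in $P_{G_W}$. Call $W$ \emph{good} if $P_{G_W}\subseteq\pr_WR$. Subsets of good sets are good, since a tuple can be extended by ones.

We shall use the following observation twice. Let $W$ be good, and let $T=\pr_{W\cup J}R$ with $J$ disjoint from $W$. Suppose that $(e_k,-\one)\in T$ for all $k\in W$, while $(0,-\one)\notin T$. Then
\begin{equation}\tag{$\dagger$}\label{eq:dagger}
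(x,y)\in T\quad\text{for all $y\in A^J$ and all $x\in P_{G_W}$ with $x^+\neq0$},
\end{equation}
because $(x,-\one)=(x^+,-\one)\rhd(x,\one)$. If $W\neq\emptyset$ and $G_W$ has no isolated vertex, then \eqref{eq:dagger} applies to every nonzero $x\in P_{G_W}$. In that case $G_W\in\GG$. Indeed, a bipartite component would give $x\neq0$ with $\pm x\in P_{G_W}$, and $s$ would produce $(0,-\one)$.

\medskip\noindent\emph{Claim 1. Let $W$ be good and let $i,j\notin W$ be distinct. Suppose that $T=\pr_{W\cup\{i,j\}}R$ contains $(0,1,-1)$, $(0,-1,1)$ and $(e_k,-1,-1)$ for all $k\in W$, but not $(0,-1,-1)$. Then $W=\emptyset$ and $x_i+x_j\geq0$ holds on $R$.}

\smallskip
By Lemma~\ref{lem:binary}, $(0,y,z)\in T$ if and only if $y+z\geq0$. Suppose that $W\neq\emptyset$. Setting all coordinates in $W$ equal to $t\in\{0,1\}$ defines the relation $t=0\Rightarrow y+z\geq0$. Together with negation this defines $E$. So $g$ preserves $E$. By Lemma~\ref{lem:hat}(b) there are no null indices, since no row is zero.

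If $k$ were isolated in $G=G_W$, then $T$ would contain $(-e_k,1,1)$, and hence
\[
s\bigl((0,1,-1)\rhd(-e_k,1,1),\ (e_k,-1,-1)\bigr)=(0,0,-1),
\]
which it does not. So $G\in\GG$, and by \eqref{eq:dagger} the relation
\[
F_G=\{(x,y)\in P_G\times\{0,1\}\mid(x,-y,0)\in T\}
\]
is invariant. But for any $l\in W$, the operation $g$ violates it on the rows $(r_k)_{k\in W}$ and $r_l^+$. This proves Claim~1.

\medskip
A \emph{rule} is a pair $(W,j)$, with $j\notin W$, such that $W$ is inclusion-minimal with the following property: every $x\in R$ that is $\leq0$ on $W$ has $x_j\geq0$.

\medskip\noindent\emph{Claim 2. Let $(W,j)$ be a rule with $W$ good. Then $g(r_j)=1$, or $g(r_j^-)=0$, or $W=\{i\}$ with $i$ tied and $x_i+x_j\geq0$ on $R$.}

\smallskip
If $W=\emptyset$, then $r_j^-=0$. Otherwise put $G=G_W$ and $T=\pr_{W\cup\{j\}}R$. By the minimality of $W$, \eqref{eq:dagger} applies. If $G$ has an isolated vertex $i$, then $T$ contains $(e_i,-1)$, $(-e_i,1)$ and all $(e_k-e_i,-1)$ with $k\neq i$, but not $(-e_i,-1)$. Claim~1 for $W\setminus\{i\}$ gives the third alternative.

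If $G$ has no isolated vertex, then $G\in\GG$ and
\[
T\cap(P_G\times A)=\{(x,y)\in P_G\times A\mid x=0\Rightarrow y\geq c\}
\]
for some $c\in\{0,1\}$. If $c=1$, this relation is $Q_G$, and the rows $(r'_i)_{i\in W},r_j$ give $g(r_j)=1$. If $c=0$, then $F_G$ is invariant, and the rows $(r'_i)_{i\in W},-r_j^-$ give $g(r_j^-)=0$. This proves Claim~2. Note that for a tied $j$ only the third alternative is possible.

\medskip\noindent\emph{Claim 3. Let $W\subseteq Z$ and $x\in P_{G_W}$. Then $x\in\pr_WR$, unless $W=[n]$ and $x\leq0$.}

\smallskip
By induction on $|W|$, all proper subsets of $W$ are good. Suppose that $x\notin\pr_WR$, and let $u\geq x$ be maximal outside $\pr_WR$. At most one entry of $u$ is $-1$, since $u_i=u_j=-1$ with $i\neq j$ would give $u=(u+e_i)\rhd(u+e_j)$. Suppose that $u_j=-1$. Then $j$ is tied, and there is a rule $(W',j)$ with $W'$ inside the zero set of $u$. By Claim~2, $W'=\{i\}$ for a neighbour $i$ of $j$. This contradicts $x_i+x_j\leq u_i+u_j=-1$. Hence $u\geq0$, and \eqref{eq:star} forces $W=[n]$ and $u=0$. This proves Claim~3.

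\medskip
Finally let $Y=\{i\mid v_i=-1\}$. We reach a contradiction in each of four cases.
\begin{itemize}
\item If $Y$ has three distinct elements $i,j,k$, then $v=s(v+2e_i,v+2e_j)\rhd(v+2e_k)\in R$.
\item If $Y=\{i,j\}$, then Claim~1 with $W=Z$ gives $r_i+r_j\geq0$. Hence $v_i+v_j\geq0$.
\item If $Y=\{j\}$, there is a rule $(W,j)$ with $W\subseteq Z$. Each alternative of Claim~2 gives $v_j\geq0$.
\item Let $Y=\emptyset$ and $G=G_{[n]}$. No tuple of $R$ is $\leq0$, so for every $j$ there is a rule $(W,j)$. By Claim~2, $G$ has no isolated vertex. By Claim~3, $R\cap P_G=P_G\setminus\{0\}$. This relation is preserved by $s$, so $G\in\GG$. Thus $N_G$ is invariant, and $g$ violates it on the rows $r'_i$.\qedhere
\end{itemize}
\end{proof}

\begin{Cor}\label{cor:L}
A sign clone contains every $s_n$ and is closed under $f\mapsto\hat f$. For an element of $\Pthree$ the following are equivalent:
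\begin{enumerate}[(a)]
\item it belongs to $\LL$;
\item it contains a sign clone;
\item it has symmetric operations of all arities and does not have width~$1$.
\end{enumerate}
\end{Cor}
\begin{proof}
The first statement follows from Theorem~\ref{thm:basis} and Lemmas~\ref{lem:pointed} and~\ref{lem:hat}. It gives (b)$\Rightarrow$(c). Theorem~\ref{thm:VZ} gives (c)$\Rightarrow$(a). On at most two elements, a commutative idempotent binary operation is a semilattice operation. So (a)$\Rightarrow$(b) follows from Theorem~\ref{thm:core} and Proposition~\ref{prop:sign}.
\end{proof}

\subsection{Profiles}
For $G\in\GG$, let $G^*$ be obtained by adding a looped vertex $*$ and then joining any two looped vertices. An \emph{$H$-image} in $G$ is a set $h(V(H))\setminus\{*\}$, where $h\colon H\to G^*$ is a homomorphism. We say that $H$ \emph{covers} $G$ if $V(G)$ is an $H$-image. For $x\in P_G$ put $x_*=0$. Then $xh=(x_{h(w)})_{w\in V(H)}$ lies in $P_H$.

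\begin{Def}\label{def:profile}
A \emph{profile} is a quadruple $X=(\bN,\bQ,\bF,\varepsilon)$, where $\bN,\bQ,\bF\subseteq\GG$ and $\varepsilon\in\{0,1\}$, such that the following hold. Here $\bX$ stands for any of $\bN,\bQ,\bF$.
\begin{enumerate}[label=(P\arabic*)]
\item $O\in\bX$. If $H\in\bX$ covers $G\in\GG$, then $G\in\bX$.
\item If $G\sqcup O\in\bX$, where $G$ may be empty, and $H\in\bF$, then $G\sqcup H\in\bX$.
\item If $\varepsilon=1$ and $G\in\bX$, then $G\sqcup O\in\bX$.
\item If $H\in\bF$ and $H\to G$, where $G$ is connected and loopless, then $G\in\bF$.
\item If $G\in\GG$ and $V(G)$ is the union of two sets, each of which is a singleton or an $H$-image for some $H\in\bQ$, then $G\in\bN$.
\item $K_n\in\bN$ for some $n\geq3$.
\end{enumerate}
\end{Def}

We identify such a quadruple with a set of basic relations: the $N_G$ with $G\in\bN$, the $Q_G$ with $G\in\bQ$, the $F_G$ with $G\in\bF$, and $E$ if $\varepsilon=1$. For a sign clone $\cC$, let $\prof(\cC)$ be the set of basic relations preserved by all \emph{balanced} operations of $\cC$.

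\begin{Lem}\label{lem:sound}
For every sign clone $\cC$, the set $\prof(\cC)$ is a profile.
\end{Lem}
\begin{proof}
Condition (P6) is clear. Write $\rho_G$ for $N_G$, $Q_G$ or $F_G$, as appropriate. In the first case the variable $y$ below is to be omitted.

(P1) If $h$ shows that $H$ covers $G$, then $\rho_G$ is defined by $x\in P_G$ and $(xh,y)\in\rho_H$. In particular $O\sqcup O\in\bN$. All of $\cM$ preserves $N_O$ and $F_O$. Let $g\in\cC$ be balanced, and let $r,y$ be rows with columns in $Q_O$ and $g(r)=0$. The rows $r,y^+$ have columns in $N_{O\sqcup O}$, so $g(y^+)=1$. Since $y^-\geq-r$, we have $g(y^-)=0$. As $g$ is balanced and monotone, $g(y)=1$.

(P2) The relation $\rho_{G\sqcup H}$ is defined by $\exists t\,\bigl((x,t,y)\in\rho_{G\sqcup O}\wedge(x',t)\in F_H\bigr)$.

(P3) Using $E$, we can say that some tuple of $\rho_G$ coincides with $(x,y)$ whenever $t=0$. Adding $x\in P_G$, and $y\geq0$ in the case of $F_G$, defines $\rho_{G\sqcup O}$.

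(P4) The graph $H$ covers $O\sqcup O$. So every balanced $g\in\cC$ preserves $F_{O\sqcup O}$, and hence commutes with $\max$ on nonnegative tuples. Suppose that $g$ violates $F_G$ on rows $(r_v)_{v\in V(G)},y$. Then $y\leq\max_vr_v^+$, so $g(r_v^+)=1$ for some $v$. Thus $g(r_v^-)=-1$. Every neighbour $u$ of $v$ has $r_u^+\geq-r_v^-$, so $g(r_u^+)=1$. By connectedness this holds for all vertices. Let $h\colon H\to G$ be a homomorphism and let $w\in V(H)$. Then $g$ violates $F_H$ on the rows $(r_{h(u)})_{u\in V(H)},r_{h(w)}^+$, a contradiction.

(P5) If both sets are images, under $h$ and $h'$, then $N_G$ is defined within $P_G$ by
\[
\exists y\,\bigl((xh,y)\in Q_H\wedge(xh',-y)\in Q_{H'}\bigr).
\]
If one is an image and the other is $\{v\}$, use $(xh,x_v)\in Q_H$. If both are singletons, then $G$ is $O$ or $O\sqcup O$.
\end{proof}

\subsection{Separating operations}
We now show that there are no further dependencies, using operations whose relevant values no minor homomorphism can change. For a row $r$, let $g_r(x,y,z)$ be the minor of $g$ obtained by writing $x,y,z$ where $r$ has $-1,0,1$, respectively. Call $r$ \emph{rigid} for $g$ if $r$ has at most two distinct entries, or if $g_r(x,y,z)=g_r(z,y,x)$ holds identically.

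\begin{Lem}\label{lem:rigid}
Let $\xi\colon\cC\to\cD$ be a minor homomorphism of sign clones. If $r$ is rigid for $g\in\cC$, then $\xi(g)(r)=g(r)$.
\end{Lem}
\begin{proof}
If $g_r(x,y,z)=g_r(z,y,x)$, then the same holds for $\xi(g_r)$. Both operations are odd, so both vanish at $(-1,0,1)$. It remains to show that $\xi$ fixes all binary operations.

Let $m$ be a binary operation of a sign clone that preserves $N_{K_n}$. It is determined by $m(1,0)$, $m(0,1)$ and $m(1,-1)$. The first two values are nonnegative, and they are not both $0$ because $m$ preserves $N_{O\sqcup O}$. If both are $1$, then $m$ is $s$, $x\rhd y$ or $y\rhd x$. Suppose, up to symmetry, that $m(0,1)=0$. Then $m(1,-1)\geq0$. If this value were $0$, applying $u\mapsto m(u,d_i)$ for $i=1,\dots,n$ would turn $\one$ into $0$. So it is $1$, and $m$ is a projection.

By idempotence $\xi$ fixes the projections. It fixes $s$, the only commutative operation in the list. Let $\cD$ preserve $N_{K_n}$, and put $m=\xi(\rhd)$. We have $s_n(x,\dots,x,y,x,\dots,x)=x\rhd y$ for each position of $y$. So $\xi(s_n)$ maps $e_1,\dots,e_n$ to the constant tuple with entry $m(0,1)$, and $d_1,\dots,d_n$ to the one with entry $m(1,-1)$. Both tuples lie in $N_{K_n}$, so both entries are $1$. Hence $m(x,y)=x\rhd y$.
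\end{proof}

\begin{Lem}\label{lem:extend}
Let $K$ be a finite set, let $L\subseteq A^K$ be a down-set containing $0$, and let $U\subseteq A^K\setminus L$ be nonempty. Suppose that any two tuples of $U$ have a common coordinate equal to $1$. Then some $g\in\cM$ has zero set $L\cap(-L)$ and takes the value $1$ on $U$.
\end{Lem}
\begin{proof}
Consider the up-sets $P$ with $P\cap L=\emptyset$ and $P\cap(-P)=\emptyset$. The union of $(-L)\setminus L$ and the upward closure of $U$ is one of them. Extend it to a maximal one, $P$.

Suppose that $a\notin L$ and $-a\notin P$. If $b\geq a$, then $b\notin L$ and $-b\notin P$. Moreover $-b\not\geq a$, since otherwise $a\leq0$. So the upward closure of $a$ can be added to $P$, whence $a\in P$. It follows that $P$, $-P$ and $L\cap(-L)$ partition $A^K$. Let $g$ be $1$, $-1$ and $0$ on these sets.
\end{proof}

\begin{Prop}\label{prop:witness}
Let $X$ be a profile and let $\rho\notin X$ be a basic relation. Then some balanced operation $g$ preserves all relations in $X$ and violates $\rho$ on rows that are rigid for $g$.
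\end{Prop}
\begin{proof}
First let $\rho=E$. Put $g(x,y,z)=z$ if $x=-y\neq0$, and $g(x,y,z)=s(x,y)$ otherwise. This operation is balanced. If it maps three tuples of some $P_H$ with $H\in\GG$ to $0$, then the first two are $0$ by Lemma~\ref{lem:pointed}. So $g$ preserves all $N_H$, $Q_H$ and $F_H$. It violates $E$ on the rows $(0,0,1)$, $(1,-1,1)$, $(1,-1,-1)$.

Now let $\rho$ be $N_G$, $Q_G$ or $F_G$, and let $\bX$ be the corresponding class, so that $G\notin\bX$. Compare graphs by the number of loopless vertices, and then by the number of loops. Suppose that $G$ covers a smaller graph $G'\notin\bX$. A violation for $G'$ pulls back along the covering map to one for $G$, with the zero row for $*$. So we may assume that all smaller graphs covered by $G$ lie in $\bX$. Put $V=V(G)$. By (P1)--(P3) we have $|V|\geq2$, and
\begin{enumerate}[(i)]
\item no loopless component of $G$ lies in $\bF$;
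\item if $O\sqcup O\in\bF$, then $G$ has at most one loop;
\item if $\varepsilon=1$, then $G$ has no loop.
\end{enumerate}

\emph{The operation.} Let $K=N_G$ if $\rho=N_G$, and $K=P_G$ otherwise. For $v\in V(G^*)$ define $r_v\in A^K$ by $r_v(x)=x_v$. For a loopless $v$, let $x^v\in K$ be $-1$ at $v$, $1$ at the neighbours of $v$, and $0$ elsewhere. These tuples show that
\begin{equation}\label{eq:adj}
r_u+r_v\geq0\quad\text{if and only if}\quad uv\text{ is an edge of }G^*.
\end{equation}
Let $L$ be the down-set generated by the $r_v$. For $I\subseteq V$ define $u_I\in A^K$ by $u_I(x)=1$ if $x$ vanishes on $I$, and $u_I(x)=-1$ otherwise. Let $\mathcal I$ consist of the singletons and of all $H$-images with $H\in\bQ$. Let $U=\{u_I\mid I\in\mathcal I\}$, with $-u_V$ added if $\rho=Q_G$.

We check the hypotheses of Lemma~\ref{lem:extend}. For $I,J\in\mathcal I$, some $x\in K$ vanishes on $I\cup J$. If $K=P_G$, take $x=0$. If $K=N_G$, then (P5) gives $w\notin I\cup J$, and we take $x=e_w$. At this coordinate $u_I=u_J=1$, and the choice $J=\{v\}$ shows that $u_I\not\leq r_v$. If $\rho=Q_G$, then every $I\in\mathcal I$ misses some $w$ by (P1), and the coordinate $e_w$ deals with $-u_V$ in the same way. Let $g$ be given by the lemma.

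Every vertex has a neighbour or a loop, so $g(r_v)=0$ by \eqref{eq:adj}. A tuple $a\geq0$ has $g(a)=0$ exactly when $a\leq r_v$ for a looped vertex $v$ of $G^*$.

\emph{The operation $g$ is balanced.} If $g(a)=0$, then $a\leq r_v$ and $-a\leq r_w$ for some $v,w$, which are adjacent by \eqref{eq:adj}. If both are looped, then $g(a^+)=g(a^-)=0$. If both are loopless, then $a(x^v)=-1$ and $a(x^w)=1$. The rows of looped vertices vanish at these two coordinates. So $g(a^+)=1$ and $g(a^-)=-1$.

\emph{The operation $g$ violates $\rho$.} Take the rows $(r_v)_{v\in V}$. For $Q_G$ add the row $u_V$, which has value $-1$. For $F_G$ add the row $(-u_V)^+$, which has value $1$ because $|V|\geq2$. Only the rows $r_v$ with $v$ loopless have three distinct entries. For these, $g(u_{\{v\}})=1$ gives $g_{r_v}(x,y,z)=y$ whenever $y\neq0$. The previous paragraph gives $g_{r_v}(x,0,z)=s(x,z)$. So all rows are rigid.

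\emph{The operation $g$ preserves $X$.} If $\varepsilon=1$, then by (iii) the only nonnegative zero of $g$ is $0$. So $g$ preserves $E$.

Let $H\in\GG$, and let $(a_w)_{w\in V(H)}$ be rows with columns in $P_H$ and $g(a_w)=0$ for all $w$. Choose $h(w)$ with $a_w\leq r_{h(w)}$. By \eqref{eq:adj}, $h\colon H\to G^*$ is a homomorphism. Let $I$ be the resulting $H$-image. If $x\in K$ vanishes on $I$, then the column indexed by $x$ is $\leq0$, and hence is $0$.
\begin{itemize}
\item Let $H\in\bN$. Then some $x\in K$ vanishes on $I$: either $0\in K$, or $I\neq V$ by (P1). So the columns do not all lie in $N_H$.
\item Let $H\in\bQ$. Any row that completes the columns to tuples of $Q_H$ is $\geq u_I$. So it has value $1$.
\item Let $H\in\bF$. The case $H=O$ is trivial. Otherwise $H$ covers $O\sqcup O$, so $G$ has at most one loop by (ii). Each component of $H$ lies in $\bF$ by (P1). By (P4) and (i), none of them is mapped to a loopless component of $G$. Hence $I\subseteq\{v\}$ for a looped vertex $v$ of $G^*$. Any row that completes the columns to tuples of $F_H$ lies between $0$ and $r_v$. So it has value $0$.\qedhere
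\end{itemize}
\end{proof}

\subsection{The main result}

\begin{Thm}\label{thm:main}
For sign clones $\cC$ and $\cD$,
\[
\cC\leqm\cD\quad\Longleftrightarrow\quad\prof(\cD)\subseteq\prof(\cC).
\]
Every profile $X$ is the profile of the sign clone $\cM\cap\Pol(X)$. Consequently $\LL$ is isomorphic to the set of all profiles, ordered by reverse inclusion.
\end{Thm}
\begin{proof}
Suppose that $\prof(\cD)\subseteq\prof(\cC)$, and let $f\in\cC$. By Corollary~\ref{cor:L}, $\hat f$ is a balanced operation of $\cC$. So it preserves $\prof(\cC)$, which includes all basic relations in $\Inv(\cD)$. By Theorem~\ref{thm:basis}, $\hat f\in\cD$. Thus $f\mapsto\hat f$ is a minor homomorphism from $\cC$ to $\cD$.

Conversely, let $\xi\colon\cC\to\cD$ be a minor homomorphism. After composing it with $f\mapsto\hat f$, we may assume that its values are balanced. Let $\rho\notin\prof(\cC)$ be basic. By Lemma~\ref{lem:sound}, we can take $g$ from Proposition~\ref{prop:witness} for $X=\prof(\cC)$. By Theorem~\ref{thm:basis}, $g\in\cC$. By Lemma~\ref{lem:rigid}, $\xi(g)$ violates $\rho$. So $\rho\notin\prof(\cD)$.

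For a profile $X$, the clone $\cM\cap\Pol(X)$ is a sign clone by Lemma~\ref{lem:pointed} and (P6). Its profile is $X$ by Proposition~\ref{prop:witness}. The last statement now follows from Corollary~\ref{cor:L}.
\end{proof}

For $n\geq3$ put $\cK_n=\cM\cap\Pol(N_{K_n})$.

\begin{Cor}
The least element of $\LL$ is the class of the clone generated by $s$. The maximal elements are the pairwise distinct classes $\overline{\cK_3},\overline{\cK_4},\dots$. A clone over a three-element set has width~$1$ if and only if it has a minor homomorphism to none of $\cC_2,\cC_3,\cK_3,\cK_4,\dots$.
\end{Cor}
\begin{proof}
Every sign clone contains $s$ and is contained in some $\cK_n$. The least profile with $K_n\in\bN$ has $\bQ=\bF=\{O\}$ and $\varepsilon=0$. Its class $\bN$ consists of $K_n$ and the unions of at most $n$ copies of $O$. By Proposition~\ref{prop:witness} this is the profile of $\cK_n$. These profiles are pairwise incomparable.
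\end{proof}

\section{Graph homomorphisms in $\Pthree$}

\subsection{The homomorphism order as an interval}
Let $\HH$ be the class of loopless graphs with at least one edge, ordered by $\to$ and taken up to homomorphic equivalence. An \emph{ideal} of $\HH$ is a nonempty down-set closed under disjoint unions. The ideals correspond to the down-sets of the poset of connected non-bipartite graphs in $\HH$.

\begin{Thm}\label{thm:interval}
The lattice of ideals of $\HH$ is isomorphic to an interval of $\Pthree$. An element of this interval contains a finitely generated idempotent clone over a three-element set if and only if its ideal is principal.
\end{Thm}
\begin{proof}
For an ideal $J$, let $\bF_J$ consist of the graphs in $\GG$ with no loopless component in $J$. Then $X_J=(\GG,\GG,\bF_J,1)$ is a profile. Conversely, consider any profile of the form $(\GG,\GG,\bF,1)$. By (P1)--(P3), a graph lies in $\bF$ exactly when all its loopless components do. By (P4), $\bF=\bF_J$ for a unique $J$. So the $X_J$ are precisely the profiles that contain $X_{\HH}$. Theorem~\ref{thm:main} and the convexity of $\LL$ give the first statement.

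Let $J$ be generated by a graph $H$. For each non-bipartite component $G$ of $H$, choose a balanced operation that preserves $X_J$ and violates $F_G$. Together with $s$, these operations generate a sign clone with profile $X_J$.

Conversely, by Proposition~\ref{prop:sign} it suffices to consider a finitely generated sign clone $\cC$ with profile $X_J$. Suppose that $f\in\cC$ violates $E$ on rows $t,y,z$. Choose $c\in\{-1,1\}$ with $f(y)\rhd c\neq f(z)\rhd c$, and put $h(x,w)=f(x)\rhd w$. Then $\hat h\in\cC$ violates $E$ on $(t,0),(y,c),(z,c)$, a contradiction. So all operations of $\cC$ preserve $E$, and they are balanced by Lemma~\ref{lem:hat}.

We may assume that each generator $f$ depends on all its variables. Let $B(f)$ be the graph on the nonzero tuples $x$ with $f(x)=0$, in which $x$ and $y$ are adjacent if $x+y\geq0$. By Lemma~\ref{lem:hat}(b), each such $x$ has entries of both signs. So $B(f)$ is loopless, and $f(x^+)=1$ for its vertices.

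Let $G\in\GG$ be connected and loopless. If $G\to B(f)$, then $f$ violates $F_G$. If $f$ violates $F_G$, then some vertex of $G$ has a nonzero row. This row has a negative entry, so the rows of its neighbours are nonzero too. By connectedness $G\to B(f)$. Hence $J$ is generated by the disjoint union of $K_2$ and the finitely many graphs $B(f)$.
\end{proof}

\subsection{The first-order theory of $\Pthree$}

\begin{Thm}\label{thm:theory}
The first-order theory of the poset $\Pthree$ and true second-order arithmetic are many-one reducible to each other.
\end{Thm}
\begin{proof}
Clones and maps between them can be coded by sets of natural numbers. This gives one reduction.

For the other we need a compactness property. The clones over $A$ form a closed subset of the compact space of all sets of operations. By K\H{o}nig's lemma, a minor homomorphism exists if, for every $n$, one exists on the operations of arity at most $n$. So the clones above a given clone form a closed set, and so do those below it. Now let $S,T\subseteq\Pthree$. It follows that some element lies above all of $S$ and below all of $T$, provided that this is true of all finite subsets of $S$ and $T$.

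Let $[a,b]$ be any interval of $\Pthree$ that is a lattice. Call $v\in[a,b]$ \emph{prime} if the interval has a greatest element $\kappa(v)$ that is not above $v$. For $p\in[a,b]$, let $M(p)$ be the set of maximal primes $\leq p$. Every subset $S\subseteq M(p)$ has the form
\begin{equation}\label{eq:trace}
\{v\in M(p)\mid v\leq c\}\qquad\text{for some }c\in[a,b].
\end{equation}
Indeed, $M(p)$ is an antichain, so finite joins of elements of $S$ lie below $\kappa(v)$ for all $v\in M(p)\setminus S$. Compactness then gives $c$.

Given $p,q\in[a,b]$, define a graph on $M(p)$ by joining two distinct vertices if they lie below a common element of $M(q)$. By \eqref{eq:trace}, every monadic second-order statement about this graph translates into a first-order statement about $a,b,p,q$.

Every countable graph without loops arises in this way from the interval of Theorem~\ref{thm:interval}. The primes of that interval are the ideals generated by a connected non-bipartite graph, and every antichain of primes has the form $M(p)$. Every countable poset embeds into the homomorphism order of finite graphs~\cite{PT,HN}. Adding a vertex adjacent to all others preserves and reflects the existence of homomorphisms. Doing so twice makes a nonempty graph connected and non-bipartite. So every countable poset embeds into the primes. We apply this to the vertex--edge incidence poset of the given graph.

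Fix a one-dimensional first-order interpretation of $(\mathbb N;+,\cdot)$ in some countable graph. Given a sentence $\psi$ of second-order arithmetic, form the following sentence about $\Pthree$: there are $a,b,p,q$ such that $[a,b]$ is a lattice containing $p$ and $q$, and the structure interpreted in the resulting graph satisfies $\psi$ and the second-order Peano axioms. By \eqref{eq:trace}, the set variables range over all subsets, whichever parameters are chosen. So such a structure is the standard model, and the sentence holds in $\Pthree$ exactly when $\psi$ is true.
\end{proof}

\section{Conclusion}
Every element of $\Pthree$ lies below $\overline{\cC_3}$, lies in $\LL$, has width~$1$, or lies below $\overline{\cC_2}$. The first part is described in~\cite{BVZ} and the second in Theorem~\ref{thm:main}. To describe all of $\Pthree$ it remains to treat the last two.

\begin{problem}
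Describe the elements of $\Pthree$ of width~$1$. Are there only countably many?
\end{problem}

Intersecting a sign clone with $\Pol(\{-1,1\})$ removes the operation $s$ and gives a clone below $\cC_2$. This suggests where to begin with the other part.

\begin{problem}
Extend the classification by profiles to the subclones of $\cM$ that contain $x\rhd y$ and $s(x,y)\rhd z$.
\end{problem}

Theorem~\ref{thm:theory} does not exclude an algorithm for comparing two given clones.

\begin{problem}
Given finite sets of generators for clones $\cC$ and $\cD$ over a three-element set, can one decide whether $\cC\leqm\cD$?
\end{problem}

\end{document}
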